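\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal bounds relating the two-photon widths of $\eta$ and $\eta'$\\
in the coupled Schwinger-Dyson and Bethe-Salpeter approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the treatment of $\eta,\eta'\to\gamma\gamma$ in the coupled Schwinger-Dyson (SD) and Bethe-Salpeter (BS) approach from two mixed ground states to an arbitrary spectrum of positive-norm radial and gluonic admixtures. We bound the $\eta$ amplitude in terms of the $\eta'$ amplitude, the masses, and the ratio $r$ of the $s\bar s$ and $u\bar u$ two-photon amplitudes. An upper bound holds if the annihilation kernel has at most one repulsive channel, and a lower bound holds if it is repulsive. Kernels which factorize in flavor obey both. The bounds are optimal when the admixed states do not couple to photons, and such couplings weaken them only quadratically. They replace the interval $25/9<R<3$ for the mixing-independent ratio, which the present value $R=2.57(7)$ disfavors. Without those couplings, and with no kernel parameter fitted, the measured $\eta'$ width confines the $\eta$ width to 517--532 eV for $r=0.67$, and to 495--552 eV for $0.62\le r\le0.72$. The measured value is $515(18)$ eV.
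\end{abstract}

\maketitle

\section{Introduction}

The coupled SD-BS approach is well suited to two-photon decays of pseudoscalar mesons, since it reproduces the Abelian anomaly whatever the interaction that binds the pion \cite{anomaly}. Klabu\v{c}ar and Kekez \cite{KK} applied it to $\eta$ and $\eta'$, using the model of Jain and Munczek \cite{JM}. The ladder kernel cannot describe the gluon anomaly, so they added a mass term for the singlet and let the two ladder ground states mix. Their central model-independent result concerns the ratio
\begin{equation}
R=\left[\frac{W(\eta\to\gamma\gamma)}{M_\eta^3}+\frac{W(\eta'\to\gamma\gamma)}{M_{\eta'}^3}\right]
\frac{M_\pi^3}{W(\pi^0\to\gamma\gamma)} .
\end{equation}
They obtained $R=25/9+2r^2/9$, where $r=\widetilde T_{s\bar s}/\widetilde T_{u\bar u}$ is the ratio of the ladder $\gamma\gamma$ amplitudes with the quark charges removed. Arguing from the Goldberger-Treiman relation that $0<r<1$, they concluded that $25/9<R<3$. They also noted that a smaller $R$ would point to admixtures of other states.

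Today's widths \cite{PDG} give $R=2.57(7)$, which is $2.8$ standard deviations below $25/9$. The question is therefore what can still be predicted once admixtures are allowed.

Later work has addressed this model by model. The singlet mass term was given a flavor-breaking factor \cite{KKS} and then replaced by explicit annihilation kernels \cite{Bhagwat,Ding,Ye}. The latest such calculation \cite{Ye} fits three kernel parameters to masses and decay constants, and finds $\eta$ and $\eta'$ amplitudes 5--7\% below the data. Gluonium has been included as one extra state, either in a mass matrix \cite{RSS,MV} or through fitted mixing angles \cite{KM}. Closest to our work is that of Mathieu and Vento \cite{MV}. They fix the physical masses in a three-state matrix, extend Georgi's mass bound \cite{Georgi} to it, and compute the $\gamma\gamma$ widths as functions of the glueball mass. In large-$N_c$ chiral perturbation theory at first nonleading order \cite{Leutwyler}, eliminating the OZI-violating photon coupling leaves a linear relation between the two amplitudes, valid to that order.

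Here we neither choose a kernel, nor limit the number of states, nor expand in the strength of the mixing. Sections \ref{sec:BS} and \ref{sec:classes} set out the assumptions. In Sec.~\ref{sec:gg} we derive the two inequalities (\ref{upper}) and (\ref{lower}), which are our main result, and show that they are optimal. Section \ref{sec:data} compares them with experiment. To our knowledge, such bounds on the widths have not been given before.

\section{Solving the BS equation with an annihilation kernel}
\label{sec:BS}

We assume isospin symmetry and consider the isoscalar $0^{-+}$ channel at total momentum $p$. Let $G_L$ be the $q\bar q$ Green function of the ladder kernel, or of any other kernel without annihilation. Its two ground states are $N=(u\bar u+d\bar d)/\sqrt2$ and $S=s\bar s$. We abbreviate
\begin{equation}
a=M_\pi^2,\qquad b=M_{s\bar s}^2,\qquad x=M_\eta^2,\qquad y=M_{\eta'}^2 .
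\end{equation}
Absorbing factors of $i$, we separate the ground-state poles,
\begin{equation}
G_L=U\,(M_0^2-p^2)^{-1}\,\bar U+G_r,\qquad M_0^2={\rm diag}(a,b),
\end{equation}
where the two columns of $U$ are the ladder BS amplitudes of $N$ and $S$.

Now add an annihilation kernel $K_A$. The BS equation is $\chi=G_LK_A\chi$. With the two-component vector $c=(M_0^2-p^2)^{-1}\bar UK_A\chi$, it gives $\chi=(1-G_rK_A)^{-1}Uc$ and hence
\begin{equation}
\left[M_0^2+\Sigma(p^2)-p^2\right]c=0,\qquad
\Sigma=-\bar UK_A(1-G_rK_A)^{-1}U .
\label{reduced}
\end{equation}
This is Feshbach's reduction \cite{Feshbach}, and it is exact. The same elimination applied to the full Green function $G=G_L+G_LK_AG$ gives
\begin{equation}
G=(1-G_rK_A)^{-1}\left\{G_r+U\,[M_0^2+\Sigma-p^2]^{-1}\,\bar U(1-K_AG_r)^{-1}\right\}.
\end{equation}
The residue at the pole of a meson $P$ therefore fixes the normalization $c^T[1-\Sigma'(M_P^2)]c=1$. The $\gamma\gamma$ amplitude is linear in $\chi$, so it has the form $T_P=t(M_P^2)^Tc$.

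Our basic assumption is that the states eliminated in (\ref{reduced}) have positive norm. Precisely, we assume the convergent spectral forms
\begin{equation}
\Sigma(p^2)=V-\sum_j\frac{g_jg_j^T}{C_j-p^2},\qquad
t(p^2)=\begin{pmatrix}t_N\\ t_S\end{pmatrix}-\sum_j\frac{\tau_j\,g_j}{C_j-p^2}.
\label{spectral}
\end{equation}
Here $V$ is a real symmetric $2\times2$ matrix, the $g_j$ are real two-component vectors, and $t_N,t_S$ are the ladder $\gamma\gamma$ amplitudes. The index $j$ runs over any number of radial excitations, glueballs or other states. Their direct photon couplings are the $\tau_j$, and we write $\tau^2=\sum_j\tau_j^2$. For $\tau=0$ the admixtures are ``inert'' in the terminology of Ref.~\cite{KK}.

With (\ref{spectral}), Eq.~(\ref{reduced}) is the eigenvalue problem of the self-adjoint operator
\begin{equation}
M^2=\begin{pmatrix}M_0^2+V& g\\ g^T& C\end{pmatrix},\qquad C={\rm diag}(C_j).
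\label{M2}
\end{equation}
Indeed, its eigenvectors are $|P\rangle=(c,\,-(C-M_P^2)^{-1}g^Tc)$, whose squared norm is $c^T(1-\Sigma')c$. Moreover,
\begin{equation}
T_P=\langle t|P\rangle,\qquad |t\rangle=(t_N,t_S,\tau_1,\tau_2,\dots).
\end{equation}
The schemes of Refs.~\cite{KK,KKS} have no state $j$, and those of Refs.~\cite{RSS,MV} have one.

\section{The $\eta$--$\eta'$ complex and the classes of kernels}
\label{sec:classes}

We use the following facts about the spectrum. The two lowest eigenstates of $M^2$ are $\eta$ and $\eta'$, the rest of the spectrum lies at or above $\Lambda^2$, and
\begin{equation}
a<x<b<y<\Lambda^2 .
\label{order}
\end{equation}
We also take the $N$ and $S$ components of $\eta$ to have opposite signs, as they do in the octet state. The phases are chosen so that
\begin{equation}
\langle N|\eta\rangle>0\ge\langle S|\eta\rangle,\qquad T_{\eta'}\ge0 .
\label{signs}
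\end{equation}
Below, $M_0^2$ also denotes the operator $a|N\rangle\langle N|+b|S\rangle\langle S|$, and $Q$ is the projector on the states $j$. We distinguish three classes of kernels.

{\it (U) At most one repulsive channel.} The matrix $V$ has at most one positive eigenvalue. Equivalently, there is a nonzero combination $w$ of $N$ and $S$ with
\begin{equation}
\langle w|M^2|w\rangle\le\langle w|M_0^2|w\rangle .
\label{U}
\end{equation}
The rank-one mass term of Witten and Veneziano \cite{WV} is of this type. It stays so when one adds any attractive interaction, and any number of states $j$ with arbitrary flavor couplings $g_j$. An example is the model of Ref.~\cite{MV} with an octet-glueball coupling.

{\it (L) Repulsive kernels.} For some $C_0\ge b$,
\begin{equation}
M^2\ge M_0^2+C_0\,Q .
\label{L}
\end{equation}
This holds if annihilation adds a nonnegative operator of any rank to the unmixed spectrum, with $C_0$ the lowest unmixed level after $N$ and $S$. If all $C_j$ exceed $C_0$, then (\ref{L}) says that the matrix $\Sigma(C_0)$ is positive semidefinite.

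{\it (F) Kernels which factorize in flavor.} Here $\Sigma(p^2)=D(p^2)\,vv^T$ with a fixed vector $v=(\sqrt2,X)^T$. The function $D$ and the flavor-breaking factor $X$ are otherwise free. The vector $w=X|N\rangle-\sqrt2|S\rangle$ then obeys
\begin{equation}
M^2w=M_0^2w .
\label{F}
\end{equation}
References \cite{KK,RSS} have $X=1$, and Ref.~\cite{KKS} has $X<1$.

Class (F) is plainly contained in (U). It is also contained in (L), with $C_0=y$, even though the exchange of the states $j$ is attractive. To see this, put
\begin{equation}
Y=M^2-M_0^2-yQ=(M^2-y)+(y-a)|N\rangle\langle N|+(y-b)|S\rangle\langle S| .
\label{Y}
\end{equation}
By (\ref{F}), $Yw=0$. Since $\langle w|M^2|w\rangle\le b\langle w|w\rangle<y\langle w|w\rangle$, the vector $w$ overlaps with $\eta$. Any vector can thus be made orthogonal to $\eta$ by adding a multiple of $w$, and this does not change its expectation value of $Y$. On vectors orthogonal to $\eta$, all three terms on the right of (\ref{Y}) are nonnegative. Hence $Y\ge0$.

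\section{$\eta,\eta'\to\gamma\gamma$ processes}
\label{sec:gg}

\subsection{$\gamma\gamma$ amplitudes and the bounding function}

We measure all amplitudes in units of the $\pi^0$ amplitude. Then
\begin{equation}
W(P\to\gamma\gamma)=\frac{M_P^3}{M_\pi^3}\,T_P^2\,W(\pi^0\to\gamma\gamma),\qquad
R=T_\eta^2+T_{\eta'}^2,
\end{equation}
and the quark charges give
\begin{equation}
t_N=\frac53,\qquad t_S=\frac{\sqrt2}{3}\,r,\qquad r>0 .
\end{equation}
Without admixtures, $R=t_N^2+t_S^2$, which is the result of Ref.~\cite{KK}.

The idea is to consider a superposition of the two physical states,
\begin{equation}
|\xi\rangle=\cos\vartheta\,|\eta\rangle-\sin\vartheta\,|\eta'\rangle .
\end{equation}
Its mean squared mass is known, and this will restrict its flavor content. Write $\xi_N=\langle N|\xi\rangle$, $\xi_S=\langle S|\xi\rangle$ and $z=\langle\xi|Q|\xi\rangle$, so that $\xi_N^2+\xi_S^2+z=1$. Evaluating $\langle t|\xi\rangle$ in both bases, we have
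\begin{equation}
T_\eta\cos\vartheta-T_{\eta'}\sin\vartheta=t_N\xi_N+t_S\xi_S+e,\qquad |e|\le\tau\sqrt z .
\label{master}
\end{equation}

The bounds will involve the two mass ratios
\begin{equation}
\alpha_\Lambda=\frac{x-a}{b-a}\,\frac{\Lambda^2-b}{\Lambda^2-x},\qquad
\beta_\Lambda=\frac{y-a}{b-a}\,\frac{\Lambda^2-b}{\Lambda^2-y},
\label{alphabeta}
\end{equation}
which satisfy $0<\alpha_\Lambda<1<\beta_\Lambda$ by (\ref{order}). Define
\begin{equation}
F_\Lambda(T)=\max_{u}\left\{uT+t_N\sqrt{1-\alpha_\Lambda-(\beta_\Lambda-1)u^2}
-t_S\sqrt{\alpha_\Lambda+\beta_\Lambda u^2}\right\},
\label{Fdef}
\end{equation}
where $u$ runs over the nonnegative values for which the first root is real. The expression in braces is strictly concave in $u$, so any stationary point is its maximum. We write $\alpha_\infty$, $\beta_\infty$ and $F_\infty$ for the limit $\Lambda\to\infty$.

It is convenient to introduce
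\begin{equation}
\sigma_\Lambda^2=\alpha_\Lambda\cos^2\vartheta+\beta_\Lambda\sin^2\vartheta,\qquad
h(\sigma)=t_N\sqrt{1-\sigma^2}-t_S\,\sigma .
\end{equation}
For $u=\tan\vartheta$, the braces in (\ref{Fdef}) equal $T\tan\vartheta+h(\sigma_\Lambda)/\cos\vartheta$. The allowed range of $u$ is that in which $\sigma_\Lambda\le1$, and there
\begin{equation}
\frac1{\cos\vartheta}\le\rho_\Lambda\equiv\sqrt{\frac{\beta_\Lambda-\alpha_\Lambda}{\beta_\Lambda-1}} .
\label{rho}
\end{equation}
We shall also use two elementary inequalities:
\begin{equation}
\sqrt{q'}-\sqrt q\ge\frac{q'-q}{2}\quad(0\le q\le q'\le1),\qquad
\tau\sqrt z-\frac{mz}{2}\le\frac{\tau^2}{2m}\quad(m>0).
\label{elem}
\end{equation}

\subsection{One repulsive channel implies an upper bound}

Let $w=w_N|N\rangle+w_S|S\rangle$ satisfy (\ref{U}), and define
\begin{equation}
|\phi\rangle=\sum_{P=\eta,\eta'}(\Lambda^2-M_P^2)\,|P\rangle\langle P|w\rangle,\qquad
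\Omega=\langle w|\phi\rangle=\sum_{P=\eta,\eta'}\frac{\langle P|\phi\rangle^2}{\Lambda^2-M_P^2}.
\end{equation}
The heavier states contribute nonpositively to $\langle w|\Lambda^2-M^2|w\rangle$. Together with (\ref{U}), this gives
\begin{equation}
\Omega\ge\langle w|\Lambda^2-M^2|w\rangle\ge\Omega_0\equiv(\Lambda^2-a)w_N^2+(\Lambda^2-b)w_S^2>0 .
\end{equation}
On the other hand, $\Omega=w_N\phi_N+w_S\phi_S$, so the Cauchy-Schwarz inequality yields
\begin{equation}
\frac{\phi_N^2}{\Lambda^2-a}+\frac{\phi_S^2}{\Lambda^2-b}\ge\frac{\Omega^2}{\Omega_0}\ge\Omega .
\end{equation}
Choose $\xi$ to be the unit vector along $\pm\phi$, with $\cos\vartheta\ge0$. The last inequality becomes
\begin{equation}
\frac{\xi_N^2}{\Lambda^2-a}+\frac{\xi_S^2}{\Lambda^2-b}\ge
\frac{\cos^2\vartheta}{\Lambda^2-x}+\frac{\sin^2\vartheta}{\Lambda^2-y}.
\end{equation}
Inserting $\xi_N^2=1-\xi_S^2-z$, and writing $\lambda=(\Lambda^2-a)/(b-a)>1$, we obtain
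\begin{equation}
\xi_S^2\ge\sigma_\Lambda^2+(\lambda-1)z,\qquad \xi_N^2\le1-\sigma_\Lambda^2-\lambda z .
\label{contentU}
\end{equation}
In particular $\sigma_\Lambda\le1$, and therefore $\cos\vartheta>0$.

The sign of $\xi_S$ follows from (\ref{signs}):
\begin{equation}
\xi_S=\langle S|\eta\rangle\cos\vartheta-\langle S|\eta'\rangle\sin\vartheta\le|\sin\vartheta|<\sigma_\Lambda .
\end{equation}
Since $|\xi_S|\ge\sigma_\Lambda$, the component $\xi_S$ must be negative. Equations (\ref{master}), (\ref{contentU}) and (\ref{elem}) now give, with $m=\lambda t_N+(\lambda-1)t_S$,
\begin{equation}
T_\eta\cos\vartheta-T_{\eta'}\sin\vartheta\le h(\sigma_\Lambda)-\frac{mz}{2}+\tau\sqrt z
\le h(\sigma_\Lambda)+\frac{\tau^2}{2m}.
\end{equation}
We divide by $\cos\vartheta$ and use $T_{\eta'}\tan\vartheta\le T_{\eta'}|\tan\vartheta|$ and (\ref{rho}). Thus, {\it for every kernel of class (U)},
\begin{equation}
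T_\eta\le F_\Lambda(T_{\eta'})+\kappa_U\tau^2,\qquad
\kappa_U=\frac{\rho_\Lambda}{2\,[\lambda t_N+(\lambda-1)t_S]} .
\label{upper}
\end{equation}
By (\ref{signs}) we also have $T_\eta\ge-(t_S^2+\tau^2)^{1/2}$. For the values of $r$ and $\tau$ considered below, (\ref{upper}) therefore bounds $|T_\eta|$, and with it the width.

\subsection{A repulsive kernel implies a lower bound}

Now take any $\vartheta\in[0,\pi/2)$ with $\sigma_\infty<1$, and note that
\begin{equation}
\langle\xi|M^2|\xi\rangle=x\cos^2\vartheta+y\sin^2\vartheta=a+(b-a)\,\sigma_\infty^2 .
\end{equation}
By (\ref{L}), this is at least $a\xi_N^2+b\xi_S^2+C_0z$. With $\lambda_0=(C_0-a)/(b-a)\ge1$, it follows that
\begin{equation}
\xi_S^2\le\sigma_\infty^2-\lambda_0z,\qquad \xi_N^2\ge1-\sigma_\infty^2+(\lambda_0-1)z .
\label{contentL}
\end{equation}
The second relation is a form of Eckart's overlap inequality \cite{Eckart}. It shows that $\xi_N$ cannot vanish on the interval of $\vartheta$ where $\sigma_\infty<1$. Since $\xi_N>0$ at $\vartheta=0$, it is positive on that whole interval.

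Equations (\ref{master}), (\ref{contentL}) and (\ref{elem}) give, with $m_0=(\lambda_0-1)t_N+\lambda_0t_S$,
\begin{equation}
T_\eta\cos\vartheta-T_{\eta'}\sin\vartheta\ge h(\sigma_\infty)+\frac{m_0z}{2}-\tau\sqrt z
\ge h(\sigma_\infty)-\frac{\tau^2}{2m_0}.
\end{equation}
This time the inequality holds for all admissible $\vartheta$, so we may take the best one. Thus, {\it for every kernel of class (L)},
\begin{equation}
T_\eta\ge F_\infty(T_{\eta'})-\kappa_L\tau^2,\qquad
\kappa_L=\frac{\rho_\infty}{2\,[(\lambda_0-1)t_N+\lambda_0t_S]} .
\label{lower}
\end{equation}

The photon couplings $\tau_j$ shift each amplitude at first order, but they enter (\ref{upper}) and (\ref{lower}) only at second order. For factorizing kernels both bounds apply. With inert admixtures they read
\begin{equation}
F_\infty(T_{\eta'})\le T_\eta\le F_\Lambda(T_{\eta'}) .
\label{corridor}
\end{equation}
Whenever $F_\infty(T_{\eta'})>0$, this is equivalent to
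\begin{equation}
T_{\eta'}^2+F_\infty(T_{\eta'})^2\le R\le T_{\eta'}^2+F_\Lambda(T_{\eta'})^2 ,
\label{Rbound}
\end{equation}
which takes the place of $25/9<R<3$.

\subsection{The bounds cannot be improved}

Let $\tau=0$, and consider three physical states $\eta$, $\eta'$ and $H$, with $M_H\ge\Lambda$. For $0\le\epsilon<1$ put
\begin{equation}
k_P=\frac{M_P^2-a}{|M_P^2-b|},\qquad (\nu_\eta,\nu_{\eta'},\nu_H)=(1,\,1-\epsilon,\,\epsilon),\qquad
Z_N=\sum_P\frac{\nu_P}{k_P},\qquad Z_S=\sum_P\nu_Pk_P .
\end{equation}
Define $N$ and $S$ by their components in the physical basis,
\begin{equation}
\langle P|N\rangle=\sqrt{\frac{\nu_P}{k_PZ_N}},\qquad
\langle P|S\rangle={\rm sgn}(M_P^2-b)\sqrt{\frac{\nu_Pk_P}{Z_S}} .
\label{model}
\end{equation}
These vectors are normalized, and they are orthogonal because $-\nu_\eta+\nu_{\eta'}+\nu_H=0$. Component by component, $\sqrt{Z_N}\,(M^2-a)|N\rangle=\sqrt{Z_S}\,(M^2-b)|S\rangle$. This is (\ref{F}) with $X^2=2Z_N/Z_S$. The model therefore belongs to class (F), obeys the sign conditions (\ref{signs}), and has the physical masses. Its amplitudes are
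\begin{equation}
T_\eta=\frac{t_N}{\sqrt{k_\eta Z_N}}-t_S\sqrt{\frac{k_\eta}{Z_S}},\qquad
T_{\eta'}=\sqrt{\frac{1-\epsilon}{k_{\eta'}}}\left(\frac{t_N}{\sqrt{Z_N}}+\frac{k_{\eta'}t_S}{\sqrt{Z_S}}\right).
\label{Tmodel}
\end{equation}

We claim that $T_\eta=F_{M_H}(T_{\eta'})$. With $M_H$ in place of $\Lambda$, Eq.~(\ref{alphabeta}) gives $\alpha=k_\eta/(k_\eta+k_H)$ and $\beta=k_{\eta'}/(k_{\eta'}-k_H)$. At the point
\begin{equation}
u=\sqrt{\frac{(1-\epsilon)k_\eta}{k_{\eta'}}}\;\frac{k_{\eta'}-k_H}{k_\eta+k_H},
\end{equation}
the two roots in (\ref{Fdef}) are
\begin{equation}
\sqrt{1-\alpha-(\beta-1)u^2}=\frac{k_H\sqrt{k_\eta Z_N}}{k_\eta+k_H},\qquad
\sqrt{\alpha+\beta u^2}=\frac{\sqrt{k_\eta Z_S}}{k_\eta+k_H}.
\end{equation}
Inserting them in the stationarity condition
\begin{equation}
T=\frac{t_N(\beta-1)\,u}{\sqrt{1-\alpha-(\beta-1)u^2}}+\frac{t_S\,\beta\,u}{\sqrt{\alpha+\beta u^2}}
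\end{equation}
gives exactly the $T_{\eta'}$ of (\ref{Tmodel}). So this $u$ is the maximizer. The identities
\begin{equation}
k_HZ_N+(1-\epsilon)\frac{k_{\eta'}-k_H}{k_{\eta'}}=\frac{k_\eta+k_H}{k_\eta},\qquad
Z_S-(1-\epsilon)(k_{\eta'}-k_H)=k_\eta+k_H
\end{equation}
then reduce the maximum to the $T_\eta$ of (\ref{Tmodel}), as claimed.

At $\epsilon=0$ we recover two-state mixing with the angle fixed by the masses, $\tan^2\varphi=k_\eta/k_{\eta'}$, as in Ref.~\cite{FKS}. There $T_{\eta'}$ equals $T_0\equiv t_N\sin\varphi+t_S\cos\varphi$. As $\epsilon\to1$, $T_{\eta'}$ goes continuously to zero, so every value in $(0,T_0]$ is reached for each $M_H$.

For these values of $T_{\eta'}$, the upper bound in (\ref{corridor}) is attained at $M_H=\Lambda$, and the lower one is approached as $M_H\to\infty$. By continuity in $M_H$, every value in between occurs. The bounds are thus optimal in class (F), and hence also in the larger classes (U) and (L). We do not claim that the coefficients $\kappa_U$ and $\kappa_L$ are optimal.

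\section{Comparing the bounds with experiment}
\label{sec:data}

We use $M_\pi=134.977$ MeV, $M_\eta=547.862$ MeV, $M_{\eta'}=957.78$ MeV, and the $\eta(1295)$ mass $\Lambda=1294$ MeV \cite{PDG}. For $M_{s\bar s}$ we take the lattice mass of the $s\bar s$ pseudoscalar without annihilation, $688.5(2.2)$ MeV \cite{HPQCD}. Then
\begin{equation}
\alpha_\infty=0.61853,\qquad \beta_\infty=1.97257,\qquad \alpha_\Lambda=0.54027,\qquad \beta_\Lambda=3.12760 .
\end{equation}
The measured $\gamma\gamma$ widths of $\pi^0$, $\eta$ and $\eta'$ are $7.72(12)$ eV, $515(18)$ eV and $4.34(14)$ keV \cite{PDG}. They correspond to
\begin{equation}
T_\eta^{\rm exp}=0.999(19),\qquad T_{\eta'}^{\rm exp}=1.254(22),\qquad R^{\rm exp}=2.57(7).
\end{equation}

The remaining input is $r$, a property of the ladder solutions alone. The calculation of Ref.~\cite{KK} gives $r=0.62$. The Goldberger-Treiman estimate $r\approx f_\pi/f_{s\bar s}$ of the same paper gives $0.72$ with the lattice decay constant \cite{HPQCD}. We take these two values as the range of $r$.

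\subsection{Values of the $\eta$ width and the $R$-ratio}

Table~\ref{tab} shows (\ref{corridor}) and (\ref{Rbound}) at the measured $T_{\eta'}$, which is below $T_0$ in all three rows. Each entry follows by inserting the listed $u$ in (\ref{Fdef}).

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$r$ & $u$ for $F_\infty$ & $F_\infty$ & $u$ for $F_\Lambda$ & $F_\Lambda$ & $W(\eta\to\gamma\gamma)$ [eV] & $R$\\
\hline
0.62 & 0.336 & 1.0221 & 0.184 & 1.0336 & 539--552 & 2.62--2.64\\
0.67 & 0.332 & 1.0005 & 0.181 & 1.0147 & 517--532 & 2.57--2.60\\
0.72 & 0.329 & 0.9790 & 0.179 & 0.9958 & 495--512 & 2.53--2.57\\
\end{tabular}
\end{ruledtabular}
\caption{Bounds for $\tau=0$ and $T_{\eta'}=1.2544$. Lower ends hold in class (L), upper ends in class (U), and both in class (F). The measured values are $515(18)$ eV and $R=2.57(7)$.}
\label{tab}
\end{table}

At fixed $r$, all the freedom in the factorizing kernel and in the spectrum of inert admixtures changes the $\eta$ width by only about 3\%. Over the range of $r$,
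\begin{equation}
495~{\rm eV}\le W(\eta\to\gamma\gamma)\le552~{\rm eV}.
\end{equation}
Each end has an uncertainty of about 12 eV from the inputs. About 10 eV comes from $M_{s\bar s}$, and about 5 eV from each of the $\pi^0$ and $\eta'$ widths. The $\eta$ width was not used as an input, and it lies inside this interval. The early Primakoff value, $324(46)$ eV \cite{Cornell}, lies well below it.

For comparison, at $r=0.67$ the factorizing model without admixtures has $\varphi=41.8^\circ$ and $R=2.88$. It gives an $\eta'$ width of 5.0 keV, which is too large. The two extremal models (\ref{model}) reach the measured width with an admixture of 11--12\% in $\eta'$. This is close to the $12.1(1.5)\%$ of the global fit in Ref.~\cite{KM}, whose data include the $\gamma\gamma$ widths.

\subsection{The data imply $\bar f_{\eta_8}<f_\pi$}

The functions $F_\Lambda$ and $F_\infty$ decrease with $r$, so the bounds can be turned around. For $\tau=0$, the two measured amplitudes require
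\begin{equation}
r\le0.71(6)\quad\mbox{in class (U)},\qquad r\ge0.67(5)\quad\mbox{in class (L)} .
\end{equation}
The octet $\gamma\gamma$-decay constant of Ref.~\cite{KK} is $\bar f_{\eta_8}=3f_\pi/(5-2r)$. In class (U), therefore,
\begin{equation}
\bar f_{\eta_8}\le0.84(3)\,f_\pi .
\end{equation}
The inequality $\bar f_{\eta_8}<f_\pi$ was argued there from the Goldberger-Treiman relation. In this class it follows from the data, with any number of inert admixtures and without solving for the $s\bar s$ bound state.

\subsection{A side issue: photon couplings and imperfect factorization}

{\it i) Photon couplings.} At $r=0.67$ we have $\kappa_U=0.080$. The coefficient $\kappa_L$ is $0.107$ for $C_0=\Lambda^2$, and $0.263$ for $C_0=y$. Suppose that the admixed states together have half the photon coupling of the $\pi^0$, so that $\tau=1/2$. The upper bound then rises from 532 to 553 eV. The lower bound falls from 517 to 490 eV for $C_0=\Lambda^2$, or to 451 eV for $C_0=y$.

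{\it ii) Imperfect factorization.} The proofs use $a$ and $b$ only through (\ref{order}), (\ref{U}) and (\ref{L}). Let $M^2$ differ from an operator of class (F) by a term of norm at most $\delta$, small enough to preserve the ordering of the masses. Then (\ref{U}) holds with $a$ and $b$ replaced by $a+\delta$ and $b+\delta$.

The factorizing operator has its second eigenvalue at or above $y-\delta$, so the argument of Sec.~\ref{sec:classes} applies to it with $y-\delta$ in place of $y$. Hence (\ref{L}) holds for $M^2$ with $a-\delta$, $b-\delta$ and $C_0=y-2\delta$. Both bounds remain valid with these shifted masses.

At the central inputs, $(\partial_a+\partial_b)F$ is $3.9$ GeV$^{-2}$ for $F_\Lambda$ and $4.3$ GeV$^{-2}$ for $F_\infty$. Each end of the interval thus moves by about 4 eV per $10^{-3}$ GeV$^2$ of $\delta$. The two-sided interval is consequently a sensitive test of factorization. The one-sided bounds do not need factorization.

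\section{Summary, discussion and conclusions}

The relation $R=25/9+2r^2/9$ of Ref.~\cite{KK} rests on the completeness of $\eta$ and $\eta'$ in the space of the two ladder ground states. With admixtures it becomes $\sum_PT_P^2=25/9+2r^2/9+\tau^2$, where the sum includes all heavier states. This no longer gives a lower limit on $R$. We have shown that the masses nevertheless tie the two widths together, through (\ref{upper}) and (\ref{lower}).

Earlier calculations give the widths for a chosen kernel \cite{KKS,Ding,Ye}, for one extra state \cite{RSS,MV}, or to a fixed order of an expansion \cite{Leutwyler}. The present bounds hold for whole classes of kernels, for any number of states, and to all orders in the mixing. For inert admixtures they cannot be improved without further input. They also show that, in class (F), no spectrum of inert admixtures can take the two widths outside the region swept out by models with one extra state.

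These are results about the operators (\ref{M2}), and we have not derived their hypotheses from QCD. The spectral form (\ref{spectral}) is assumed, and a truncated BS equation need not satisfy it. In particular, we have not established that the kernels of Refs.~\cite{Bhagwat,Ding,Ye} belong to one of our classes. As in Ref.~\cite{KK}, meson loops and isospin breaking are omitted, and the quoted uncertainties do not include them.

Within this framework, the largest uncertainty for inert admixtures comes from $r$. A lattice or SD-BS determination of the $s\bar s$ two-photon amplitude at the physical $M_{s\bar s}$ would remove most of it. A more precise measurement of $\eta\to\gamma\gamma$ would then probe the annihilation kernel itself. A width above (\ref{upper}) would require a second repulsive channel, and a width below (\ref{lower}) would require an attractive one.

\begin{thebibliography}{99}

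\bibitem{anomaly} M. Bando, M. Harada and T. Kugo, Prog. Theor. Phys. {\bf 91}, 927 (1994); C. D. Roberts, Nucl. Phys. A {\bf 605}, 475 (1996).

\bibitem{KK} D. Klabu\v{c}ar and D. Kekez, Phys. Rev. D {\bf 58}, 096003 (1998), hep-ph/9710206.

\bibitem{JM} P. Jain and H. J. Munczek, Phys. Rev. D {\bf 48}, 5403 (1993).

\bibitem{PDG} Particle Data Group, {\it Review of Particle Physics}. The $\gamma\gamma$ widths are those of its online edition of November 2026, as quoted in Ref.~\cite{KM}.

\bibitem{KKS} D. Kekez, D. Klabu\v{c}ar and M. D. Scadron, J. Phys. G {\bf 26}, 1335 (2000), hep-ph/0003234.

\bibitem{Bhagwat} M. S. Bhagwat, L. Chang, Y.-X. Liu, C. D. Roberts and P. C. Tandy, Phys. Rev. C {\bf 76}, 045203 (2007), arXiv:0708.1118.

\bibitem{Ding} M. Ding {\it et al.}, Phys. Rev. D {\bf 99}, 014014 (2019), arXiv:1810.12313.

\bibitem{Ye} C.-C. Ye, Y.-C. Hu, M. Ding and C. D. Roberts, arXiv:2610.07493.

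\bibitem{RSS} C. Rosenzweig, A. Salomone and J. Schechter, Phys. Rev. D {\bf 24}, 2545 (1981).

\bibitem{MV} V. Mathieu and V. Vento, Phys. Rev. D {\bf 81}, 034004 (2010), arXiv:0910.0212.

\bibitem{KM} E. Klempt and C. A. Meyer, arXiv:2612.02392.

\bibitem{Georgi} H. Georgi, Phys. Rev. D {\bf 49}, 1666 (1994).

\bibitem{Leutwyler} H. Leutwyler, Nucl. Phys. B (Proc. Suppl.) {\bf 64}, 223 (1998), hep-ph/9709408.

\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).

\bibitem{WV} E. Witten, Nucl. Phys. B {\bf 156}, 269 (1979); G. Veneziano, Nucl. Phys. B {\bf 159}, 213 (1979).

\bibitem{Eckart} C. Eckart, Phys. Rev. {\bf 36}, 878 (1930).

\bibitem{FKS} T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D {\bf 58}, 114006 (1998), hep-ph/9802409.

\bibitem{HPQCD} R. J. Dowdall, C. T. H. Davies, G. P. Lepage and C. McNeile, Phys. Rev. D {\bf 88}, 074504 (2013), arXiv:1303.1670.

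\bibitem{Cornell} A. Browman {\it et al.}, Phys. Rev. Lett. {\bf 32}, 1067 (1974).

\end{thebibliography}

\end{document}
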